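\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\K{\mathcal{K}}
\def\e{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[$C^{1,\alpha}$ isometric immersions via Cauchy estimates]
{The $h$-principle for $C^{1,\alpha}$ isometric immersions via Cauchy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conti, De Lellis and Sz\'ekelyhidi proved that the Nash--Kuiper theorem holds in
$C^{1,\alpha}$ for H\"older continuous metrics, up to the exponents announced by
Borisov. We give a short proof of their local and global existence theorems. The
iteration is carried out with holomorphic maps on shrinking complex neighbourhoods
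of the manifold. Errors then have to be estimated in the supremum norm only, and
bounds on derivatives follow from Cauchy's inequality. The iterates are never
mollified, and neither commutator estimates nor a hierarchy of $C^k$ estimates is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a compact Riemannian manifold, possibly with boundary. A $C^1$ map
$u:M\to\R^m$ induces on $M$ the tensor $u^\sharp e$ with components
$\partial_iu\cdot\partial_ju$. An immersion is \emph{isometric} if $u^\sharp e=g$
and \emph{short} if $u^\sharp e\le g$. The starting point of the subject is the
theorem of Nash \cite{Nash} and Kuiper \cite{Kuiper}:
\begin{enumerate}
\item[(NK)] if $g$ is continuous and $m\ge n+1$, every short immersion (embedding)
is a uniform limit of isometric immersions (embeddings) of class $C^1$.
\end{enumerate}
Borisov announced in \cite{Bor65} that, for analytic metrics, $C^1$ can be replaced
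by $C^{1,\alpha}$ with an explicit small $\alpha$, and he published a proof for
surfaces in \cite{Bor04}. The general case, including metrics which are only
H\"older continuous, is the main result of Conti, De Lellis and Sz\'ekelyhidi
\cite{CDS}. More elaborate constructions have since given larger exponents, see
\cite{DIS,CS,CHI,Inauen,IL}.

The purpose of this note is to give a simpler proof of the existence theorems of
\cite{CDS}, in their full generality. We do not improve the exponents, and we do not
discuss the rigidity theorem for $\alpha>2/3$ which is also proved there.

\subsection{The existence theorems}
We write $n_*=n(n+1)/2$ and denote the $C^k$ norm by $\|\cdot\|_k$. The following
are Theorems 1.1 and 1.3 of \cite{CDS} (in the numbering of the arXiv version), with
the small addition that one map $v$ serves for all exponents.

\begin{theorem}[Local existence]\label{t:local}
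For each positive definite symmetric $n\times n$ matrix $g_0$ there is $r>0$ with
the following property. Let $\Omega\subset\R^n$ be a smooth bounded open set and
$g\in C^\beta(\overline\Omega)$, $\beta>0$, a metric with $\|g-g_0\|_0\le r$. Then
there are $\delta_*,C>0$ such that, whenever $u\in C^2(\overline\Omega;\R^{n+1})$
and $\|u^\sharp e-g\|_0\le\delta_*^2$, one can find a map
$v:\overline\Omega\to\R^{n+1}$ with
\begin{equation}\label{e:main}
v^\sharp e=g,\qquad \|v-u\|_1\le C\|u^\sharp e-g\|_0^{1/2},
\end{equation}
which is of class $C^{1,\alpha}$ for every
\[
\alpha<\min\Big\{\frac1{1+2n_*},\frac\beta2\Big\}.
\]
\end{theorem}

\begin{theorem}[Global existence]\label{t:global}
Let $M^n$ be a smooth compact manifold, $g\in C^\beta(M)$ a metric, $\beta>0$, and
$m\ge n+1$. Then there are $\delta_*,C>0$ such that, whenever $u\in C^2(M;\R^m)$ and
$\|u^\sharp e-g\|_0\le\delta_*^2$, one can find a map $v:M\to\R^m$ satisfying
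\eqref{e:main} which is of class $C^{1,\alpha}$ for every
\[
\alpha<\min\Big\{\frac1{1+2(n+1)n_*},\frac\beta2\Big\}.
\]
\end{theorem}

\begin{corollary}[$h$-principle]\label{c:h}
In the setting of either theorem, and for the corresponding range of $\alpha$, every
short immersion (embedding) is a uniform limit of isometric immersions (embeddings)
of class $C^{1,\alpha}$.
\end{corollary}

Apart from calculus and linear algebra, Theorem \ref{t:local} uses only Cauchy's
inequality and the Weierstrass approximation theorem. Theorem \ref{t:global} uses in
addition standard facts from differential topology, including Whitney's theorem on
analytic structures. As in \cite{CDS}, (NK) enters only in the corollary.

\subsection{Relation to earlier proofs}
The analytic difficulty in these theorems is a loss of derivatives. A corrugation of
$u$ is built from the normal to $u$, so that $k$ derivatives of the new map involve
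$k+1$ derivatives of the old one. In \cite{CDS} the map is mollified before each
stage, the resulting error is controlled by a commutator estimate, and bounds on a
number of derivatives growing with $n$ are carried through the stage. The papers
\cite{CHI,Inauen,IL} also rely on mollification and on higher order bounds. Cao and
Sz\'ekelyhidi \cite{CS} close the estimates for a step in $C^2$. For this they
mollify the map in every step and estimate the derivative of the metric error along
with the error itself.

Here we use instead that a wave of length $\ell$ is bounded at distance $O(\ell)$
from the real domain. The computation which gives the $C^0$ bound for the metric
error is therefore valid on a complex neighbourhood of that width, and there it
implies the bounds on derivatives. Cauchy's inequality costs a fixed fraction of the
width. This is harmless, because the next wave is much shorter in any case.

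The ingredients have the following origins. Steps, stages and primitive metrics are
due to Nash \cite{Nash}, and corrugations to Kuiper \cite{Kuiper}. From \cite{CDS} we
take the rescaling which makes the metric error positive, the choice of $n_*$ or
$(n+1)n_*$ primitive metrics, and the geometric progression of frequencies in a
stage. The trigonometric corrugation of Section \ref{s:step}, which replaces the
implicitly defined one of \cite{CDS}, is that of Lewicka and Pakzad \cite{LP} and of
Cao, Hirsch and Inauen \cite{CHI}. Borisov already used analyticity against the loss
of derivatives, at the price of assuming $g$ analytic; see the account in \cite{DS}.
Treating H\"older data by analytic approximation on shrinking complex domains is a
device of Moser \cite{Moser} and Zehnder \cite{Zehnder}, which Jacobowitz \cite{Jac}
applied to isometric embeddings in high codimension. Our contribution is to combine
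this device with the Nash--Kuiper iteration.

\section{Estimates on complex neighbourhoods}\label{s:complex}

The two theorems are proved together. We may assume that $M$ is connected and that
$\beta\le1$. We regard $M$ as a subset of some $\R^d$, with a field of projections
$P$, and fix an integer $N$, as follows.

\emph{Local case.} Here $M=\overline\Omega$, $d=n$, $m=n+1$, $P=I$ and $N=n_*$.

\emph{Global case.} Here $N=(n+1)n_*$. By Whitney \cite{Whitney}, every closed smooth
manifold is diffeomorphic to a real analytic submanifold of a Euclidean space.
Applying this to $M$, or to its double if $\partial M\neq\emptyset$, we assume that
$M$ lies in a closed $n$-dimensional analytic submanifold $S\subset\R^d$. For $x$
near $S$ let $P(x)$ be the orthogonal projection onto the tangent space of $S$ at the
point nearest to $x$. This matrix is a real analytic function of $x$.

For a compact set $X\subset\R^k$ and a map $f$ put
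\[
X_\rho=\{z\in\C^k:\operatorname{dist}(z,X)<\rho\},\qquad |f|_\rho=\sup_{M_\rho}|f|.
\]
From now on \emph{analytic} means holomorphic and real at real points. The product
$\zeta\cdot\xi=\sum\zeta_i\xi_i$, the tensor product $\zeta\otimes\xi=\zeta\xi^T$ and
the transpose involve no complex conjugation, while $|\cdot|$ is the Hermitian norm
of vectors and matrices. Fix $\bar\rho\le1$ such that $P$ extends analytically to
$M_{\bar\rho}$, with $P$ and $DP$ bounded. The identities $P^2=P=P^T$ persist there.
All radii $\rho$ below are at most $\bar\rho$. We set
\[
\nabla u=Du\,P,\qquad u^\sharp e=\nabla u^T\nabla u,
\]
and regard $\nabla f$ as a vector when $f$ is scalar. A matrix $H$ is
\emph{tangential} at $z$ if $H=H^T=P(z)HP(z)$. Symmetric tensors on $M$, such as $g$,
are identified with tangential matrix fields, so that on $M$ the symbol $u^\sharp e$
has its usual meaning. In the local case $\nabla=D$ and tangential just means
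symmetric. Unless stated otherwise, the constants $C$ and those in $O(\cdot)$ depend
only on $(M,g,m)$.

\begin{lemma}\label{l:cauchy}
If $f$ is analytic on $M_\rho$ and $0<\alpha<1$, then
\begin{equation}\label{e:cauchy}
|Df|_{\rho/2}\le C\rho^{-1}|f|_\rho,\qquad
\|f\|_{C^\alpha(M)}\le C\rho^{-\alpha}|f|_\rho .
\end{equation}
Moreover, for every $\rho$ there is a tangential analytic field $g_\rho$ on $M_\rho$
such that
\begin{equation}\label{e:smooth}
|g_\rho(z)-g(x)|\le C\rho^\beta\qquad\text{whenever $x\in M$ and $|z-x|<\rho$.}
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Cauchy's inequality. It gives
$|f(x)-f(y)|\le C|f|_\rho\min\{1,|x-y|/\rho\}$ for $x,y\in M$, which implies the
second. Next, extend $g$ to a bounded $C^\beta$ field $G$ of symmetric matrices on
$\R^d$, and define the entire function
\[
G_\rho(z)=\pi^{-d/2}\rho^{-d}\int_{\R^d}G(y)\,e^{-(z-y)\cdot(z-y)/\rho^2}\,dy .
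\]
The kernel has integral $1$ for real $z$, and hence for all $z$. For $x\in M$ and
$|\tau|<1$ we therefore have
\[
G_\rho(x+\rho\tau)-g(x)=\pi^{-d/2}\int_{\R^d}\big(G(x+\rho y)-G(x)\big)
e^{-(\tau-y)\cdot(\tau-y)}\,dy .
\]
The integrand is bounded by $C\rho^\beta|y|^\beta e^{2|y|-|y|^2}$. Thus
$g_\rho=PG_\rho P$ satisfies \eqref{e:smooth}.
\end{proof}

\section{$h$-principle: outline of the scheme}

This section only explains the numerology. Suppose that, on $M_\rho$, the metric
error of $u$ has size $\delta^2$ and $D\nabla u$ has size $\delta/\rho$. A
\emph{step} adds one primitive metric, that is, a multiple of
$\nabla\phi\otimes\nabla\phi$, by a corrugation of wavelength $\rho/K$. It makes an
error $\delta^2/K$ and divides the width of the domain by $K$. A \emph{stage} consists
of $N$ steps and removes the old error. After it the original situation is restored,
up to constants, with
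\[
\delta\mapsto K^{-1/2}\delta,\qquad \rho\mapsto K^{-N-1/2}\rho .
\]
Hence $\delta\sim\rho^{1/(1+2N)}$ along the iteration, and by \eqref{e:cauchy} this
is the H\"older exponent of the gradient of the limit. On $M_\rho$ we have to work
with $g_\rho$ in place of $g$. This requires $\rho^\beta\lesssim\delta^2$ and accounts
for the bound $\beta/2$.

\section{$h$-principle: the step}\label{s:step}

\begin{proposition}[Step]\label{p:step}
Let $\phi$ be a real polynomial, $\delta>0$, $4\le K\le1/\delta$ and $\ell=\rho/K$.
Let $u,\zeta,\xi:M_\rho\to\C^m$ and $a:M_\rho\to\C$ be analytic, with
\begin{gather}
\nabla u^T\zeta=0,\qquad \nabla u^T\xi=(\zeta\cdot\zeta)\nabla\phi,\label{e:frame}\\
a=O(\delta),\qquad \nabla u,\ \zeta,\ \xi=O(1),\qquad D\zeta,\ D\xi=O(\delta/\rho).
\label{e:size}
\end{gather}
Then the analytic map
\[
v=u+\sqrt2\,\ell a\sin(\phi/\ell)\,\zeta-\tfrac14\,\ell a^2\sin(2\phi/\ell)\,\xi
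\]
satisfies, on $M_{2\ell}$,
\begin{align}
\nabla v-\nabla u&=O(\delta),\label{e:step1}\\
v^\sharp e-u^\sharp e&=a^2(\zeta\cdot\zeta)\,\nabla\phi\otimes\nabla\phi
+O(\delta^2/K).\label{e:step2}
\end{align}
The constants depend only on $M$, $m$, $\phi$ and the constants in \eqref{e:size}.
\end{proposition}

\begin{proof}
All estimates are on $M_{2\ell}\subset M_{\rho/2}$. Put $t=\phi/\ell$. Since $\phi$
is real on $M$, the imaginary part of $t$ is $O(1)$, and so are the sines and cosines
of $t$ and $2t$. By \eqref{e:cauchy} and \eqref{e:size}, each of $\ell\nabla a$,
$\ell\nabla\zeta$, $\ell\nabla\xi$ is $O(\delta/K)$. With $f=\sqrt2\,\ell a\sin t$
we obtain
\[
\nabla v=\nabla u+\zeta\otimes\nabla f+T,
\]
where
\begin{align*}
\nabla f&=\sqrt2\,a\cos t\;\nabla\phi+O(\delta/K),\\
T&=f\nabla\zeta-\tfrac14\ell\,\nabla(a^2\sin 2t\;\xi)
=-\tfrac12a^2\cos 2t\;\xi\otimes\nabla\phi+O(\delta^2/K).
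\end{align*}
In particular $\nabla f=O(\delta)$ and $T=O(\delta^2)$, which gives \eqref{e:step1}.
Using \eqref{e:frame} and $\delta^3\le\delta^2/K$,
\begin{align*}
v^\sharp e-u^\sharp e
&=(\zeta\cdot\zeta)\nabla f\otimes\nabla f+\nabla u^TT+T^T\nabla u+O(\delta^3)\\
&=(2\cos^2t-\cos2t)\,a^2(\zeta\cdot\zeta)\nabla\phi\otimes\nabla\phi+O(\delta^2/K).
\end{align*}
Since $2\cos^2t-\cos2t=1$, this is \eqref{e:step2}.
\end{proof}

\section{$h$-principle: the stage}\label{s:stage}

The fields $\zeta,\xi$ and the amplitudes used in a stage are fixed analytic
functions of the gradient of the map and of its metric error. They are provided by
the next lemma, which involves no estimates on oscillations and is the only place
where the local and global cases differ. The variable $w$ serves to select normal
directions in the global case. In the local case it is absent and should be ignored.

\begin{lemma}[Decomposition]\label{l:dec}
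In the local case assume that $r=r(g_0)$ is small enough. There are real polynomials
$\phi_1,\dots,\phi_N$, a compact set $\K$ of real triples $(x,w,F)$ with $x\in M$ and
$F\in\R^{m\times d}$, a number $\eta>0$, and bounded analytic functions
\[
\zeta_j(J),\ \xi_j(J)\in\C^m,\qquad b_j(J,H)\in\C\qquad(1\le j\le N)
\]
of $J=(z,w,F)\in\K_{3\eta}$ and of a symmetric matrix $H$ with $|H|<3\eta$, all
depending only on $(M,g,m)$, such that the following holds.
\begin{enumerate}
\item[(i)] If $F=FP(z)$ and $H$ is tangential at $z$, then
\begin{gather}
F^T\zeta_j=0,\qquad F^T\xi_j=(\zeta_j\cdot\zeta_j)\nabla\phi_j(z),\label{e:dec1}\\
F^TF+H=\sum_{j=1}^Nb_j^2\,(\zeta_j\cdot\zeta_j)\,\nabla\phi_j(z)\otimes\nabla\phi_j(z).
\label{e:dec2}
\end{gather}
\item[(ii)] If $u\in C^1(M;\R^m)$ and $\|u^\sharp e-g\|_0$ is below a positive
constant depending only on $(M,g,m)$, there is a continuous map $w$ with
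$(x,w(x),\nabla u(x))\in\K_{\eta/2}$ for all $x\in M$.
\end{enumerate}
\end{lemma}

Given a polynomial map $w$ and an analytic map $u$, we write
\[
J_u(z)=\big(z,w(z),\nabla u(z)\big).
\]

\begin{proposition}[Stage]\label{p:stage}
There is $A\ge2$, depending only on $(M,g,m)$, with the following property. Let
$0<\delta\le1/A$, $4\le K\le1/\delta$ and $\ell=\rho K^{-N}$. Let $u$ and $h$ be
analytic on $M_\rho$, with $h$ tangential and
\begin{equation}\label{e:hyp}
J_u(M_\rho)\subset\K_\eta,\qquad |DJ_u|_\rho\le\delta/\rho,\qquad
|h-u^\sharp e|_\rho\le\delta^2 .
\end{equation}
Then there is an analytic map $v$ on $M_\ell$ such that
\begin{equation}\label{e:concl}
|\nabla v-\nabla u|_\ell\le A\delta,\qquad |DJ_v|_\ell\le A\delta/\ell,\qquad
|h-v^\sharp e|_\ell\le A\delta^2/K .
\end{equation}
\end{proposition}

\subsection{Proof of Lemma \ref{l:dec} in the local case}\label{ss:local}
Matrices of the form $\nu\otimes\nu$ span the symmetric matrices, so there is a basis
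$\nu_j\otimes\nu_j$, $1\le j\le n_*$. Its sum is positive definite. After applying an
invertible linear map to the $\nu_j$ we may assume that the sum is $g_0$. The
coordinate functions $L_j$ of this basis then satisfy $L_j(g_0)=1$, and we choose $r$
so that they are positive on the closed ball of radius $r$ around $g_0$.

Let $\phi_j(x)=\nu_j\cdot x$ and $\K=\{(x,F):x\in M,\ F^TF=g(x)\}$. For every $j$ let
$\zeta_j=\zeta$ be the vector product of the $n$ columns of $F$, so that $F^T\zeta=0$
and $\zeta\cdot\zeta=\det F^TF$. Put
\[
\xi_j=(\zeta\cdot\zeta)F(F^TF)^{-1}\nu_j,\qquad
b_j=\Big(\frac{L_j(F^TF+H)}{\zeta\cdot\zeta}\Big)^{1/2}.
\]
On the compact set $\K\times\{0\}$ the determinant and the radicands are positive.
Hence these functions are analytic and bounded on a complex neighbourhood of it,
which fixes $\eta$. Property (i) is evident. For (ii), observe that
\begin{equation}\label{e:polar}
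F=\nabla u\,(u^\sharp e)^{-1/2}g^{1/2}
\end{equation}
satisfies $F^TF=g$ and $|F-\nabla u|\le C\|u^\sharp e-g\|_0$. \qed

\subsection{Proof of Proposition \ref{p:stage}}
The constants in this proof do not depend on $A$. At the end $A$ is chosen larger
than all of them, and so large that $\delta\le1/A$ is as small as required.

\smallskip
{\bf Step 1. Rescaling.} Put $s=\delta/\sqrt\eta<1$ and
\[
u_0=\sqrt{1-s^2}\;u,\qquad H=s^{-2}(h-u^\sharp e),\qquad a_j=s\,b_j(J_u,H).
\]
Since $|H|_\rho\le\eta$, the $a_j$ are analytic and $O(\delta)$ on $M_\rho$. By
\eqref{e:dec2},
\begin{equation}\label{e:sum}
h-u_0^\sharp e=s^2(u^\sharp e+H)
=\sum_{j=1}^Na_j^2\,(\zeta_j\cdot\zeta_j)(J_u)\,\nabla\phi_j\otimes\nabla\phi_j .
\end{equation}

{\bf Step 2. Adding the primitive metrics.} Let $\ell_j=\rho K^{-j}$. We construct
analytic maps $u_1,\dots,u_N$ such that
\begin{equation}\label{e:ind}
\nabla u_j-\nabla u=O(\delta),\qquad DJ_{u_j}=O(\delta/\ell_j)\qquad
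\text{on }M_{\ell_j}.
\end{equation}
For $j=0$ this follows from \eqref{e:hyp}. Assume it for $j-1$. As $\delta$ is small,
the segment from $J_u(z)$ to $J_{u_{j-1}}(z)$ lies in $\K_{2\eta}$, where $\zeta_j$
and $\xi_j$ have bounded derivatives. Therefore $\zeta=\zeta_j(J_{u_{j-1}})$ and
$\xi=\xi_j(J_{u_{j-1}})$ satisfy, on $M_{\ell_{j-1}}$,
\[
D\zeta,\ D\xi=O(\delta/\ell_{j-1}),\qquad \zeta=\zeta_j(J_u)+O(\delta).
\]
In view of \eqref{e:dec1}, Proposition \ref{p:step} applies to $u_{j-1}$, $a_j$ and
$\phi_j$ with radius $\ell_{j-1}$. It yields a map $u_j$ such that, on $M_{2\ell_j}$,
we have $\nabla u_j-\nabla u_{j-1}=O(\delta)$ and
\begin{equation}\label{e:one}
u_j^\sharp e-u_{j-1}^\sharp e
=a_j^2\,(\zeta_j\cdot\zeta_j)(J_u)\,\nabla\phi_j\otimes\nabla\phi_j+O(\delta^2/K).
\end{equation}
Here we used $\delta^3\le\delta^2/K$ to replace $\zeta$ by $\zeta_j(J_u)$. Cauchy's
inequality gives $D(\nabla u_j-\nabla u_{j-1})=O(\delta/\ell_j)$ on $M_{\ell_j}$, and
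\eqref{e:ind} follows.

Now set $v=u_N$. The first two bounds in \eqref{e:concl} are \eqref{e:ind}. The third
is obtained by summing \eqref{e:one} and comparing with \eqref{e:sum}. \qed

\subsection{Proof of Lemma \ref{l:dec} for general manifolds}
This subsection is not needed for Theorem \ref{t:local}.

\smallskip
{\bf Step 1. The phases.} Consider the following condition on $n_*$ functions
$\phi_i$ at a point of $M$:
\begin{itemize}
\item[($*$)] the matrices $\nabla\phi_i\otimes\nabla\phi_i$ form a basis of the real
tangential matrices, and the coordinates of $g$ in this basis are positive.
\end{itemize}
By the first paragraph of Section \ref{ss:local}, applied in $T_xM$, each $x\in M$
has a neighbourhood on which ($*$) holds for suitable linear functions. Take a fine
triangulation of $M$. For $0\le k\le n$ let $U_k$ be the union of the open stars, in
the barycentric subdivision, of the barycentres of the $k$-simplices. The sets
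$U_0,\dots,U_n$ cover $M$. Each is a disjoint union of contractible open sets, and we
may assume that each of these lies in one of the neighbourhoods above. So there are
smooth functions $\phi_{k,i}$, $1\le i\le n_*$, satisfying ($*$) on $U_k$.

Let $\psi_k$ be a partition of unity with $\supp\psi_k\subset U_k$. Condition ($*$) is
open in $C^1$, so we can replace the $\phi_{k,i}$ by polynomials which satisfy it on
$\supp\psi_k$. Expand each $\psi_kg$ in the corresponding basis and number the pairs
$(k,i)$ by $j=1,\dots,N$. We obtain continuous functions $c_j\ge0$, each supported in
one of the $U_k$, such that
\begin{equation}\label{e:nash}
g=\sum_{j=1}^Nc_j^2\,\nabla\phi_j\otimes\nabla\phi_j ,
\end{equation}
and at every point the summands span the tangential matrices.

\smallskip
{\bf Step 2. The set $\K$.} Let $\K$ consist of the real triples $(x,w,F)$, with
$x\in M$ and $w=(w_1,\dots,w_N)\in(\R^m)^N$, for which
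\[
F^TF=g(x),\qquad F^Tw_j=0,\qquad |w_j|=c_j(x).
\]
A map $u$ as in (ii) is an immersion, and its normal bundle is trivial over each
contractible open set. Hence $u$ has a continuous unit normal field on each $U_k$.
Let $w_j$ be $c_j$ times the field belonging to the set $U_k\supset\supp c_j$,
extended by zero. Define $F$ by \eqref{e:polar} on $T_xM$ and by zero on its
orthogonal complement. It has the same range as $\nabla u$, so $(x,w(x),F)\in\K$.
This proves (ii), whatever the value of $\eta$ chosen below.

\smallskip
{\bf Step 3. The functions $\zeta_j$, $\xi_j$, $b_j$.} The matrix $B=F^TF+I-P(z)$ is
invertible on $\K$, and hence near $\K$. Set
\[
\zeta_j=w_j-FB^{-1}F^Tw_j,\qquad \xi_j=(\zeta_j\cdot\zeta_j)FB^{-1}\nabla\phi_j,\qquad
\omega_j=(\zeta_j\cdot\zeta_j)\nabla\phi_j\otimes\nabla\phi_j .
\]
If $F=FP$, then $PB=F^TF$. Thus $F^TFB^{-1}=P$, and \eqref{e:dec1} follows. Next,
define a linear map $Q$ on symmetric matrices by
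\[
QY=Y-PYP+\sum_j\tr(\omega_jY)\,\omega_j .
\]
On $\K$ the $\omega_j$ are the summands in \eqref{e:nash}, so that for real $Y\ne0$
\[
\tr(Y\,QY)=|Y-PYP|^2+\sum_j\big(\tr(\omega_jY)\big)^2>0 .
\]
Therefore $Q$ is invertible near $\K$, and we put
\[
R=F^TF+H-\sum_j\omega_j,\qquad Y=Q^{-1}R,\qquad b_j=\big(1+\tr(\omega_jY)\big)^{1/2}.
\]
By \eqref{e:nash}, $R$ vanishes on $\K\times\{0\}$. Hence all these functions are
analytic and bounded on a complex neighbourhood of that set, which fixes $\eta$.
Finally, under the assumptions of (i) the matrix $R$ is tangential. So
$R=P(QY)P=\sum_j\tr(\omega_jY)\omega_j$, which is \eqref{e:dec2}. \qed

\section{$h$-principle: the iteration}\label{s:iteration}

\subsection{Proof of Theorems \ref{t:local} and \ref{t:global}}
Let $\e=\|u^\sharp e-g\|_0^{1/2}\le\delta_*$. If $\e=0$ we take $v=u$, so assume
$\e>0$. We fix $\delta_*$ so small that Lemma \ref{l:dec}(ii) applies,
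$9A^2\delta_*\le1$ and $12A\delta_*\le\eta$. By the Weierstrass theorem there are real
polynomial maps $u_0$ and $w$ such that
\[
\|u_0-u\|_1\le\e,\qquad \|u_0^\sharp e-g\|_0\le2\e^2,\qquad
J_{u_0}(M)\subset\K_{\eta/2}.
\]
Let $p=\max\{1+2N,\,2/\beta\}$, so that the range of exponents in both theorems is
$\alpha<1/p$. For $q\ge0$ define
\[
K_q=A^2(q+1)^2,\qquad \delta_q=\frac{2\e}{q!},\qquad
\rho_q=\frac{\rho_0}{(A^q\,q!)^p},
\]
with $\rho_0$ to be chosen. Since $(q+1)^2/q!\le9/2$, we have
$4\le K_q\le1/\delta_q$, and in particular $\delta_q\le1/A$. Write $h_q=g_{\rho_q}$.
From \eqref{e:smooth}, $p\beta\ge2$ and $A^q\ge q+1$ we get
\begin{equation}\label{e:h}
|h_{q+1}-h_q|_{\rho_{q+1}}\le C\rho_q^\beta\le\frac{C\rho_0^\beta}{((q+1)!)^2}
\le\frac{\delta_{q+1}^2}{2},
\end{equation}
provided $\rho_0$ is small enough in terms of $\e$.

We construct analytic maps $u_q$ on $M_{\rho_q}$ such that
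\begin{equation}\label{e:q}
J_{u_q}(M_{\rho_q})\subset\K_\eta,\qquad |DJ_{u_q}|_{\rho_q}\le\delta_q/\rho_q,\qquad
|h_q-u_q^\sharp e|_{\rho_q}\le\delta_q^2 .
\end{equation}
For $q=0$ these conditions, and also $J_{u_0}(M_{\rho_0})\subset\K_{\eta/2}$, hold
for all small $\rho_0$, by continuity and \eqref{e:smooth}. We fix such a $\rho_0$.

Given $u_q$, let $u_{q+1}$ be the map provided by Proposition \ref{p:stage} with
$h=h_q$, $K=K_q$ and $\ell=\rho_qK_q^{-N}$. Our parameters satisfy
\[
\rho_{q+1}=K_q^{-p/2}\rho_q\le K_q^{-1/2}\ell,\qquad
\delta_{q+1}=AK_q^{-1/2}\delta_q .
\]
Thus, on $M_{\rho_{q+1}}$, the bounds \eqref{e:concl} give
\begin{equation}\label{e:incr}
|\nabla u_{q+1}-\nabla u_q|\le A\delta_q,\qquad
|DJ_{u_{q+1}}|\le\frac{\delta_{q+1}}{\rho_{q+1}},\qquad
|h_q-u_{q+1}^\sharp e|\le\frac{\delta_{q+1}^2}{A}.
\end{equation}
Together with \eqref{e:h} and $A\ge2$, this proves the last two conditions in
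\eqref{e:q} for $q+1$. The first one holds because
\[
|J_{u_{q+1}}-J_{u_0}|_{\rho_{q+1}}\le A\sum_{i\ge0}\delta_i\le6A\e\le\eta/2 .
\]

It remains to pass to the limit. By \eqref{e:cauchy} and \eqref{e:incr},
\[
\|\nabla u_{q+1}-\nabla u_q\|_{C^\alpha(M)}\le C\delta_q\rho_{q+1}^{-\alpha}
=2C\e\rho_0^{-\alpha}\,\frac{\big(A^{q+1}(q+1)!\big)^{p\alpha}}{q!}.
\]
By the ratio test this is summable whenever $p\alpha<1$. After adding constants we
may assume that all $u_q$ agree with $u_0$ at some point of $M$. Then $u_q$ converges
in $C^{1,\alpha}(M)$, for every $\alpha<1/p$, to a map $v$. From \eqref{e:q} and
\eqref{e:smooth} we get $v^\sharp e=g$, and
\[
\|v-u\|_1\le\e+C\sum_{q\ge0}\delta_q\le C\e .
\]
This is \eqref{e:main}. \qed

\subsection{Proof of Corollary \ref{c:h}}
By (NK) it suffices to approximate an isometric immersion $\bar u$ of class $C^1$.
Choose smooth maps $u^k\to\bar u$ in $C^1$. Then $\|(u^k)^\sharp e-g\|_0\to0$, so for
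large $k$ the relevant theorem gives isometric immersions $v^k\in C^{1,\alpha}$ with
$\|v^k-u^k\|_1\to0$. Hence $v^k\to\bar u$ in $C^1$. If $\bar u$ is an embedding, so
is $v^k$ for large $k$, because embeddings of a compact manifold form an open subset
of $C^1$. \qed

\end{document}
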